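# On Patience and the Turnpike in Concave Growth Models: Optimal Chaos without a Threshold Discount Factor

Claude

*Autonomous unpublished manuscript*

**Abstract:** We ask whether a given concave economy must settle down once its planner is patient enough, and answer with three results. Fix any positive lower bound on the discount factor. (i) There is a strongly concave economy with one capital good that is ergodically chaotic at every discount factor between this bound and one. (ii) With one additional capital good, a single differentiable, strongly concave economy reproduces any family of maps, indexed by the discount factor, that obeys a Lipschitz bound. It follows that strong concavity yields the turnpike theorem when marginal utility is Lipschitz, and under no weaker modulus of continuity. (iii) A single finite linear activity model can also be chaotic at all these discount factors. In earlier examples of chaos under arbitrarily mild discounting, the economy changes with the discount factor.

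*Journal of Economic Literature* Classification Numbers: C61, D90, O41

*Key Words:* turnpike, threshold discount factor, ergodic chaos, strong concavity, linear activity model

*Running Title:* On Patience and the Turnpike

> *But if origin and destination are far enough apart, it will always pay to get on to the turnpike and cover distance at the best rate of travel, even if this means adding a little mileage at either end.*
> Dorfman, Samuelson and Solow (1958)

## 1 Introduction

In a strictly concave economy without discounting, optimal programs converge to the golden rule (Gale, 1967). Scheinkman (1976), Cass and Shell (1976) and Rockafellar (1976) carry convergence over to mild discounting under additional smoothness or curvature hypotheses; see also Montrucchio (1995). Without such hypotheses, the general result is the neighborhood turnpike theorem: optimal programs end up in a neighborhood of the steady state, and the neighborhood shrinks as the discount factor $\delta$ tends to one (McKenzie, 1986; Guerrero-Luchtenberg, 2000). That theorem is silent on what happens inside the neighborhood.

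In the other direction, Boldrin and Montrucchio (1986) show that every smooth map is an optimal policy under heavy discounting. Nishimura, Sorger and Yano (1994) and Nishimura and Yano (1995) show that *for every $\delta<1$ there is an economy* with ergodically chaotic optimal programs. Their economy has to be adjusted as $\delta$ rises.

The question between these two literatures is one of quantifiers. Does each economy have its own threshold discount factor above which chaos ceases? Or is there *one economy that is chaotic at every $\delta$ near one*? To our knowledge this has remained unsettled, for strictly concave economies as well as for linear activity models.

We settle it with three results.

First, a threshold need not exist even with one capital good and a monotone, strongly concave utility function.

Second, one additional capital good lets us prescribe the optimal dynamics at all discount factors at once, from all initial stocks. In particular, there is a differentiable economy with two capital goods in which almost every optimal program is chaotic at every $\delta$ near one. Yet its undiscounted optimal programs all reach the golden rule in one period. The same construction locates exactly the smoothness that the turnpike theorem requires.

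Third, a threshold can fail to exist in a model described by finitely many linear inequalities.

The closest earlier work, besides the papers above, is that of Mitra and Sorger (1999a, 1999b). They rationalize any map with Lipschitz constant $L$ at one given discount factor $\delta<1/L^2$, and they show that topological chaos is robust under mild discounting. We use their idea of assembling a utility function from supporting hyperplanes. The new difficulty is to make the hyperplanes of a continuum of discount factors support the same function. Nishimura and Yano (1996) obtain chaos in dynamic linear programs whose coefficients are chosen to suit the discount factor, whereas our linear program is fixed. Our results are consistent with the neighborhood theorem and with the entropy bound of Montrucchio and Sorger (1996): the fluctuations become small and their entropy low as $\delta\to1$, but they never disappear.

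Section 2 presents the model. Section 3 treats one capital good. Section 4 adds a good and characterizes when a threshold must exist. Section 5 covers some special cases, including the polyhedral one, and Section 6 concludes. All proofs are in the Supplementary Material.

## 2 The Model and Preliminaries

### 2.1 The Model

There are $N$ capital goods, with stocks in a box $X=[0,\bar k]^N$. An *economy* is a continuous, concave, reduced-form utility function $u:X\times X\to\mathbb R$ that is strictly increasing in today's stocks and strictly decreasing in tomorrow's. All transitions in $X\times X$ are feasible until Section 5.2.

A *program* is a sequence $\{k_t\}_{t\ge0}$ in $X$. It is *$\delta$-optimal* if it maximizes $\sum_t\delta^tu(k_t,k_{t+1})$ given $k_0$. A program $\{k_t^*\}$ is *optimal without discounting* if every other program from $k_0^*$ satisfies
$$\limsup_{T\to\infty}\sum_{t<T}\big[u(k_t,k_{t+1})-u(k^*_t,k^*_{t+1})\big]<0 .$$

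The economy is *strongly concave*, with constant $\mu>0$, if $u+\mu|\cdot|^2$ is concave, where $|\cdot|$ is the Euclidean norm. Optimal programs are then unique, and they are the orbits of a continuous *optimal policy function* $H_\delta$. The economy is *polyhedral* if $u$ is the minimum of finitely many affine functions.

A *modulus* is a continuous, concave, increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The economy is *of class $C^{1,\omega}$* if $|\nabla u(\zeta)-\nabla u(\zeta')|\le M\omega(|\zeta-\zeta'|)$ for some $M$. Since $X$ is bounded, we may and do assume $\omega(t)\ge t$. The ratio $\omega(t)/t$ is non-increasing. We call $\omega$ *weaker than Lipschitz* if this ratio tends to infinity as $t\to0$.

**Definition 1.** The economy has the *turnpike property* at $\delta$ if all $\delta$-optimal programs converge to the same stock. It is *chaotic* at $\delta$ if there is a continuous self-map of a compact subset of $X$, with positive topological entropy, each of whose orbits is the unique $\delta$-optimal program from its initial stock.

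Throughout, $\underline\delta\in(0,1)$ is arbitrary and $I=[\underline\delta,1)$.

### 2.2 Basic Geometry

An optimal program can be recognized from the slopes of the planes that support the graph of $u$ along it. The following fact is standard.

**Lemma 1.** *Let $\{P_t\}$ be bounded. If $(P_t,-\delta P_{t+1})$ is a supergradient of $u$ at $(k_t,k_{t+1})$ for every $t$, then $\{k_t\}$ is $\delta$-optimal.*

A guess about programs and prices at each $\delta$ is thus a collection of points and planes. The guesses fit one concave function when no plane passes below any of the points. This forces the points that belong to different discount factors to be suitably arranged, and most of our work goes into arranging them.

### 2.3 Preliminaries

For $1<s\le2$, the *tent map* $\tau_s(t)=1-s|t|$ sends $[-1,1]$ into itself. We use the following known results.

**Theorem MSLY.** *Let $f$ be a continuous self-map of a finite union of compact intervals. Suppose $f$ has finitely many affine pieces, all with slopes $\pm s$, where $s>1$.*

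*(i) The topological entropy of $f$ is $\log s$, and the number $\ell_n$ of monotone pieces of $f^n$ satisfies $\ell_n^{1/n}\to s$* (Misiurewicz and Szlenk, 1980).

*(ii) For Lebesgue-almost every initial point, the empirical distributions of the orbit converge weakly to an absolutely continuous invariant probability* (Lasota and Yorke, 1973; Li and Yorke, 1978).

We call a program *ergodically chaotic* if, from some date on, one of its stocks follows an orbit as in (ii). Such a program converges neither to a point nor to a cycle.

## 3 Optimal Chaos with One Capital Good

**Theorem 1.** *There is a strongly concave economy with one capital good that is chaotic at every $\delta\in I$. More precisely, for every $\delta\in I$ the policy $H_\delta$ sends each of two disjoint compact intervals into the other. In suitable affine coordinates it acts on both as a tent map $\tau_s$ with $s>1$. The optimal program from almost every stock in these intervals is ergodically chaotic.*

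The construction starts from an explicit strongly concave function that supports a continuum of two-period cycles at each discount factor. Near one such cycle we insert a small tent-shaped ridge, of the kind that bounds the technology in Nishimura and Yano (1995).

A ridge of steepness $\Lambda$ is followed over a range of discount factors whose length is of order $\Lambda$. It also disturbs other ridges up to a distance of order $\Lambda$. The cycles form a two-dimensional family, so we can place about $q^2$ ridges of steepness about $q^{-2}$ at mutual distances of about $q^{-1}$. For large $q$ they cover a whole interval of discount factors without disturbing each other.

## 4 Optimal Chaos with an Additional Capital Good

The economy of Theorem 1 has kinks, and the theorem concerns particular initial stocks. An additional good removes both qualifications.

### 4.1 Prescribed Dynamics at All Discount Factors

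Consider maps $h_\delta:[-1,1]^n\to[-1,1]^n$ for $\delta\in I$. We call the family *admissible* if $(\delta,y)\mapsto h_\delta(y)$ is locally Lipschitz and each $h_\delta$ has a Lipschitz constant $L_\delta$, continuous in $\delta$, with
$$\delta L_\delta^2<1 .$$
Let $\varphi(t)=t$ for $|t|\le1$ and $\varphi(t)=\operatorname{sgn}(t)e^{1-|t|}$ otherwise. Applied to each coordinate, $\varphi$ folds $\mathbb R^n$ onto $[-1,1]^n$.

**Theorem 2.** *Let $\{h_\delta\}$ be admissible and let $\omega$ be weaker than Lipschitz. There are a strongly concave economy of class $C^{1,\omega}$ on $X=[0,1]^{n+1}$, with goods $0,1,\dots,n$, and numbers $\bar r_\delta>0$ with the following properties.*

*(i) Let $\delta\in I$, let $\{k_t\}$ be any $\delta$-optimal program, and put $y_t=(k_{t,i}-\tfrac12)_{i=1}^n/\bar r_\delta$. Then*
$$y_1=h_\delta(\varphi(y_0)),\qquad y_{t+1}=h_\delta(y_t)\quad\text{for }t\ge1 .$$
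*Moreover, $k_{t+1}=\Phi_\delta(y_t)$ for a continuous function $\Phi_\delta$.*

*(ii) From every initial stock, the program that moves at once to $(\frac12,\dots,\frac12)$ and stays there is optimal without discounting.*

The additional good records the planner's patience. Suppose that utility functions $U_\delta(x,x')$, one for each discount factor, depend convexly on $\delta$. Legendre duality writes them as $\max_{z'}\{\delta z'+\phi(x,x',z')\}$. A planner with the single utility function $z+\phi(x,x',z')$ therefore behaves as if her utility were $U_\delta$. The proof refines this observation so as to obtain monotonicity, strong concavity and differentiability together.

**Corollary 1.** *For every $\omega$ weaker than Lipschitz, there is a strongly concave economy of class $C^{1,\omega}$ with two capital goods such that:*

*(i) at every $\delta\in I$ there is exactly one stationary optimal stock, and $H_\delta$ has topological entropy $\min\{\log\frac32,\frac13\log\frac1\delta\}$;*

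*(ii) at every $\delta\in I$ the optimal program from almost every stock in $X$ is ergodically chaotic;*

*(iii) without discounting, every optimal program reaches the same stationary stock in one period.*

In their bifurcation analysis, Mitra and Nishimura (2001) impose a condition that prevents stability from returning once it has been lost. The next result shows how irregular the alternation can be in general.

**Corollary 2.** *Let $F$ be any relatively closed subset of $I$. There is a continuously differentiable, strongly concave economy with two capital goods that has the turnpike property at every $\delta\in F$ and is chaotic at every $\delta\in I\setminus F$.*

### 4.2 Existence of a Threshold: A Characterization

The next proposition is known in substance. It is a discrete-time form of the curvature arguments of Cass and Shell (1976) and Rockafellar (1976), and we prove it for completeness.

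**Proposition 1.** *If $u$ is strongly concave with constant $\mu$ and $\nabla u$ is $M$-Lipschitz, then the turnpike property holds at every $\delta\in(1-2\mu/M,1)$.*

Theorem 2 shows that the Lipschitz hypothesis cannot be weakened at all.

**Theorem 3.** *Let $N\ge2$ and let $\omega$ be a modulus. The following are equivalent.*

*(i) Every strongly concave economy of class $C^{1,\omega}$ with $N$ capital goods has the turnpike property at all $\delta$ sufficiently close to one.*

*(ii) The ratio $\omega(t)/t$ is bounded.*

## 5 Optimal Chaos: Some Special Cases

### 5.1 The Polyhedral Case

The preceding economies contain structure at infinitely many scales. This is not needed.

**Theorem 4.** *There is a polyhedral economy with five capital goods that is chaotic at every $\delta\in I$.*

Up to an affine change of variables, four of the stocks are $\xi=(x,\sigma,c)$. Here $x$ is an inventory, $2\sigma$ is a capacity, and $c\in\mathbb R^2$ is a seasonal indicator. Let $O$ be the rotation with cosine $3/5$ and sine $4/5$; its angle is an irrational multiple of $\pi$. Put
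$$\alpha_1=(c_1-1)^+,\qquad\alpha_2=(c_1-1-\sigma)^+,\qquad e=\alpha_1-\alpha_2,$$
$$f(\xi)=\min\{2x,\;x+e,\;6\sigma-2e-2x\}.$$
With $|\cdot|_1$ the sum norm, the core of the utility function is
$$\begin{aligned}v(\xi,\xi')={}&x'-x-6\big(x'-f(\xi)\big)^+-6(x-2e-x')^+\\&-24(\alpha_1+\alpha_2)-500\big(|\sigma'-\sigma|+|c'-Oc|_1\big).\end{aligned}\tag{1}$$

Along the programs we construct, the indicator rotates, and the inventory changes only in *peak* periods, those with $c_1\ge1$. When $|c|$ is barely above one, peaks are far apart. Even a very patient planner then discounts heavily from one peak to the next. The fifth good serves only to make utility monotone.

### 5.2 The Case of No Free Production

In each of Theorems 1, 2 and 4, the programs we construct lie from period one onward in a compact subset of the interior of $X$ that does not depend on $\delta$. Suppose transitions must also satisfy $k_i'\le\theta\min_jk_j$ for all $i$. This technology is compact and convex, allows inaction and free disposal, and produces nothing from nothing.

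For large $\theta$, those of our programs that start in the compact subset remain feasible, and hence remain uniquely optimal. Chaos at every $\delta\in I$ therefore survives this restriction.

### 5.3 A Numerical Example

The proof of Theorem 4 produces chaos for $1<|c|<R$ whenever $|c|\le R$ forces peaks to be at least $T$ periods apart, with $\delta^T\le1/10$. The angle of $O$ is about $53.13^\circ$. Its record returns after $7$, $27$, $61$ and $332$ steps miss a full turn by about $11.91^\circ$, $5.49^\circ$, $0.94^\circ$ and $0.81^\circ$. Peaks occupy an arc of at most $2\arccos(1/R)$. For the single function (1), this gives:

| $R$ | Peak arc | $T$ | Discount factors covered |
|---|---|---|---|
| $1.005$ | $11.4^\circ$ | $27$ | $\delta\le0.91$ |
| $1.001$ | $5.1^\circ$ | $61$ | $\delta\le0.96$ |
| $1.00003$ | $0.89^\circ$ | $332$ | $\delta\le0.99$ |

## 6 Concluding Remarks

Concavity and patience can make optimal fluctuations small, but they need not make them vanish or become regular. In a fixed economy, chaos can persist all the way to $\delta=1$ with one capital good, with a differentiable utility function, or with finitely many activities. Under strong concavity, Lipschitz marginal utility is exactly the degree of smoothness that guarantees a threshold.

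Some questions remain. Theorems 1 and 4 describe particular sets of initial stocks, and we do not know whether the conclusion for almost every stock in Corollary 1 can be had with one capital good. Nor do we know the least number of goods in Theorem 4, or whether a real-analytic, strictly concave economy must have a threshold for chaos.

## A Supplementary Material

We first prove the results in the text, and then the three auxiliary lemmas on which they rely. Notation introduced in a proof is local to it.

### A.1 Proofs

***Proof of Lemma 1:*** For any program $\{l_t\}$ from $k_0$, the supergradient inequalities telescope to
$$\sum_{t<T}\delta^t[u(l_t,l_{t+1})-u(k_t,k_{t+1})]\le-\delta^TP_T\cdot(l_T-k_T).$$
The right side tends to zero. ∎

***Proof of Theorem 1:*** Translate the stock so that $X=[-2,2]$, and put $\mu=\underline\delta/200$.

**Step 1: A function with many two-period cycles.** For $\zeta=(x,x')$ write $m=(x+x')/2$ and $b=(x-x')/2$. On the convex set $Z=\{-1\le m<0,\ |b|\le(-m)^{2/3}\}$ put $\epsilon=(-m)^{1/3}$ and
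$$u_0=b-\tfrac1{12}b^2+\tfrac14\epsilon^2b-\tfrac34\epsilon^4-\tfrac18\epsilon^6 .$$
Its derivatives are
$$\partial_mu_0=\epsilon+\frac{\epsilon^3}4-\frac b{6\epsilon},\qquad\partial_bu_0=1+\frac{\epsilon^2}4-\frac b6,$$
$$\partial_m^2u_0=-\frac{1}{3\epsilon^2}\Big(1+\frac{3\epsilon^2}4+\frac b{6\epsilon^2}\Big)\le-\frac5{18\epsilon^2},\qquad\partial_m\partial_bu_0=-\frac1{6\epsilon},\qquad\partial_b^2u_0=-\frac16 .$$
In a direction $(\dot m,\dot b)$, with $w=\dot m/\epsilon$, the second derivative is therefore at most
$$-\frac{5w^2+6w\dot b+3\dot b^2}{18}\le-\frac{w^2+\dot b^2}{22}\le-\frac{|\dot\zeta|^2}{44}.$$
So the tangent plane $T_{\bar\zeta}$ of $u_0$ at any $\bar\zeta\in Z$ satisfies
$$T_{\bar\zeta}(\zeta)\ge u_0(\zeta)+2\mu|\zeta-\bar\zeta|^2\qquad(\zeta\in Z).\tag{A.1}$$
In the coordinates $(x,x')$, the gradient of $u_0$ is $(p(m,b),-\gamma\,p(m,-b))$, where
$$\gamma=\frac{1-\epsilon}{1+\epsilon},\qquad p(m,b)=\frac{1+\epsilon}2\Big(1+\frac{\epsilon^2}4-\frac b{6\epsilon}\Big)\in\Big[\frac13,\frac32\Big].$$
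We write $\epsilon(\gamma)=(1-\gamma)/(1+\gamma)$ for the inverse relation.

**Step 2: The sites.** Take $\underline\delta=\delta_0<\delta_1<\cdots$ tending to one. Choose rational $s_i\in(1,2)$ with $\delta_{i+1}s_i^2<1$. Choose $b_i>0$ with $2b_i\le\epsilon(\delta_{i+1})^2$ and $b_{i+1}\le b_i/4$. Then choose integers $q_i\ge2$ so large that $q_i^{-2}\le\underline\delta/2$ and
$$\Lambda_i:=\frac{3q_i^{-2}}{1-\delta_{i+1}s_i}\le\frac{\mu b_i}{10q_i}.\tag{A.2}$$
For each integer $j$ with $0\le j\le(\delta_{i+1}-\delta_i)q_i^2$, put $\gamma_{ij}=\delta_i+(j-1)q_i^{-2}$. Define a pair of *sites of level $i$* in $Z$ by
$$m=-\epsilon(\gamma_{ij})^3,\qquad b=\pm b_i\big(1+\{j/q_i\}\big),$$
where braces denote the fractional part. Since $\gamma_{ij}\ge\underline\delta/2$, both coordinates $x,x'$ of a site are at most $2-\underline\delta$ in absolute value.

A site of level $i$ is at distance at least $b_i/q_i$ from every other site. Indeed, if their $b$-coordinates differ, they differ by at least that much. If they agree, the sites have the same level and their values of $\gamma$ differ by at least $1/q_i$. The claim then follows from $|dm/d\gamma|\ge\frac32\epsilon(\delta_{i+1})^2\ge b_i$.

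**Step 3: The economy.** Let $r_i>0$ be small numbers, fixed below. At a site $\bar\zeta=(\bar x,\bar x')$ of level $i$ with coordinates $(m,b)$, put
$$t=\frac{p(m,b)(x-\bar x)}{r_i},\qquad t'=\frac{p(m,-b)(x'-\bar x')}{r_i},$$
$$U_{\bar\zeta}(\zeta)=T_{\bar\zeta}(\zeta)-\mu|\zeta-\bar\zeta|^2-\Lambda_ir_i\big(t'-\tau_{s_i}(t)\big)^+ .$$
The last term subtracted is convex, vanishes at $\bar\zeta$, and is $5\Lambda_i$-Lipschitz in $\zeta$ whatever $r_i$ is.

Let $u$ be the infimum of the $U_{\bar\zeta}$ over all sites. On $X\times X$ each $U_{\bar\zeta}$ is $3$-Lipschitz. Its slope in $x$ is at least $\frac13-9\mu>0$, and its slope in $x'$ is at most $-\underline\delta/6+8\mu<0$. Hence $u$ is a strongly concave economy.

Let $\bar\zeta$ have level $i$, and let $\tilde\zeta$ be another site, of level $i'$, at distance $d$. Then $d\ge b_{i'}/q_{i'}$, so (A.1) and (A.2) give
$$U_{\tilde\zeta}(\bar\zeta)\ge u_0(\bar\zeta)+\mu d^2-5\Lambda_{i'}d\ge U_{\bar\zeta}(\bar\zeta)+\tfrac12\mu d^2 .$$
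Also $d\ge b_i/q_i$. Thus $u=U_{\bar\zeta}$ on the ball of radius $\mu(b_i/q_i)^2/12$ about $\bar\zeta$. We take $r_i$ so small that the square $|t|,|t'|\le1$ lies in the interior of this ball.

**Step 4: Prices.** Let $\delta\in[\delta_i,\delta_{i+1}]$, and drop the index $i$. There is a $j$ such that $\gamma=\gamma_{ij}$ satisfies $q^{-2}\le\delta-\gamma\le2q^{-2}$. Let $(m,\pm b)$ be the corresponding sites. Take an orbit $\{t_n\}$ of $\tau=\tau_s$ in $[-1,1]$ that avoids $0$, and put
$$p_n=p(m,(-1)^nb),\qquad x_n=m+(-1)^nb+\frac{rt_n}{p_n},\qquad\kappa_n=\frac{2\mu r}{p_n^2}\le\frac r2 .$$
By Step 3, for every $\lambda_n\in[0,\Lambda]$ the vector
$$\Big(p_n\big[1-\kappa_nt_n+\lambda_n\tau'(t_n)\big],\ -p_{n+1}\big[\gamma+\kappa_{n+1}t_{n+1}+\lambda_n\big]\Big)$$
is a supergradient of $u$ at $(x_n,x_{n+1})$. Lemma 1 therefore applies if
$$\lambda_{n-1}=\delta-\gamma-(1+\delta)\kappa_nt_n+\delta\tau'(t_n)\lambda_n\qquad(n\ge1).$$
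Since $\delta s<1$, this recursion has a bounded solution. With $D_\delta$ as in Lemma A1, it satisfies
$$\big|\lambda_{n-1}-(\delta-\gamma)D_\delta(t_n)\big|\le\frac r{1-\delta s}.$$
By that lemma, $c\le D_\delta(t_n)\le1/(1-\delta s)$, where $c>0$ depends only on the level. So all $\lambda_n$ lie in $[0,\Lambda]$ once $r$ is below a bound that depends only on the level.

Hence $\{x_n\}$ is $\delta$-optimal. The points whose orbits avoid $0$ are dense, and $H_\delta$ is continuous. So $H_\delta$ acts as $\tau_s$ on the whole of both intervals $|t|\le1$. Theorem MSLY completes the proof. ∎

***Proof of Theorem 2:*** Use the coordinates $k=(x,z)$, where
$$x_i=\frac{k_i-\frac12}{n+1}\quad(1\le i\le n),\qquad z=\frac1{n+1}\sum_{i=0}^n\Big(k_i-\frac12\Big).$$
This change affects neither strong concavity nor the class $C^{1,\omega}$. In these coordinates $X$ lies in the unit ball and contains a ball of some radius $\rho\le\frac12$ about $0$. Put
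$$\beta=\rho/8,\qquad\nu=\underline\delta/50,\qquad\varepsilon=\min\{\nu,\beta/8\}.$$
Take $r_\delta,g_\delta,Q_\delta,B_\delta$ from Lemma A2 for this $\varepsilon$.

**Step 1: The guess.** Define
$$V_\delta(k)=z-\nu|k|^2-Q_\delta(x),\qquad G_\delta(k,k')=V_\delta(k)-\delta V_\delta(k')+\tfrac\beta2(1-\delta)^2 .$$
Define $H_\delta(k)=k'=(x',z')$ by $x'=g_\delta(x)$ and $\partial_\delta G_\delta(k,k')=0$. The second equation reads
$$z'-\nu z'^2=-\beta(1-\delta)+R(\delta,x,x'),\tag{A.3}$$
where $R=\nu|x'|^2-\partial_\delta[Q_\delta(x)-\delta Q_\delta(x')]$.

By Lemma A2(a), the derivatives of $R$ in $\delta$, in $x$ and in $x'$ have norm at most $\varepsilon$ when $|x|\le1$ and $|x'|\le\varepsilon/8$. Also $|R|\le\varepsilon(1-\delta)$ at $x'=g_\delta(x)$. The left side of (A.3) has slope between $\frac12$ and $\frac32$ on $[-1,1]$. So (A.3) has a unique solution there, which depends continuously on $x$ and not on $z$. Moreover,
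$$|H_\delta(k)|\le3\beta(1-\delta)<\rho .\tag{A.4}$$
To each $(\delta,k)\in I\times X$ we attach the point $(k,H_\delta(k))$, together with the value and gradient of $G_\delta$ at that point.

**Step 2: The guesses are compatible.** Take $(\delta,k)$ and $(\gamma,l)$, where $l=(\xi,w)$. Write $k'=H_\delta(k)$ and $l'=H_\gamma(l)=(\xi',w')$. Put
$$\Delta=|\delta-\gamma|,\qquad d^2=|k-l|^2+|k'-l'|^2 .$$
Subtracting the two instances of (A.3) gives
$$\big|(z'-\nu z'^2)-(w'-\nu w'^2)-\beta(\delta-\gamma)\big|\le\varepsilon\big(\Delta+|x-\xi|+|x'-\xi'|\big).$$
Hence $\Delta\le2d/\beta$ and $|z'-w'|\le3\beta\Delta+\frac18(|x-\xi|+|x'-\xi'|)$. In particular,
$$|k'-l'|^2\le27\beta^2\Delta^2+\tfrac13|k-l|^2+2|x'-\xi'|^2 .\tag{A.5}$$

Let $\Gamma$ be the value at $(k,k')$ of the tangent plane of $G_\gamma$ at $(l,l')$, minus $G_\delta(k,k')$. Then
$$\Gamma=(G_\gamma-G_\delta)(k,k')+\nu|k-l|^2+B_\gamma(x,\xi)-\gamma\nu|k'-l'|^2-\gamma B_\gamma(x',\xi').$$
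At $(k,k')$, the derivative of $G$ in the discount factor vanishes at $\delta$. Its second derivative is at least $\beta-\varepsilon\ge\beta/2$ throughout $I$. So the first term is at least $\beta\Delta^2/4$, and Lemma A2(c) gives
$$\Gamma\ge\tfrac\beta8\Delta^2+\nu|k-l|^2+|x'-\xi'|^2-\nu|k'-l'|^2 .$$
Multiplying (A.5) by $3\nu/2$, and using $\nu\le1/50$ and $\beta\le1/16$, we get
$$\tfrac{3\nu}2|k'-l'|^2\le\tfrac\beta8\Delta^2+\tfrac\nu2|k-l|^2+|x'-\xi'|^2 .$$
Therefore $\Gamma\ge\nu d^2/2$.

By Lemma A2(a) and (b), the two attached gradients differ by at most a constant times $\Delta+d+\sqrt{d\,\omega(d)}$. Since $\Delta\le2d/\beta$ and $d\le\omega(d)$, this is at most a constant times $\sqrt{d\,\omega(d)}$.

Lemma A3, with $\mu=\nu/4$, now gives a strongly concave function $u$ of class $C^{1,\omega}$ with
$$\nabla u(k,H_\delta(k))=\big(\nabla V_\delta(k),\,-\delta\nabla V_\delta(H_\delta(k))\big)\qquad(\delta\in I,\ k\in X).\tag{A.6}$$

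**Step 3: Monotonicity.** Let $\mathbf e$ be the unit vector in the $z$-direction. The gradients (A.6) lie within $6\nu$ of the segment $\{(\mathbf e,-\delta\mathbf e):\underline\delta\le\delta\le1\}$. By the last assertion of Lemma A3, $\nabla u$ lies within $8\nu$ of this segment on all of $X\times X$. Since $16\nu<\underline\delta$, for every $i$ we have
$$\partial_zu>|\partial_{x_i}u|,\qquad-\partial_{z'}u>|\partial_{x_i'}u| .$$
In the original stocks, $u$ is thus strictly increasing in $k$ and strictly decreasing in $k'$.

**Step 4: Verification.** By (A.6) and Lemma 1, every orbit of $H_\delta$ is $\delta$-optimal. Optimal programs are unique, so (i) holds with $\bar r_\delta=(n+1)r_\delta$.

Now let $\delta\to1$ in (A.6). By (A.4) and Lemma A2(a), we obtain $\nabla u(k,0)=(\mathbf e-2\nu k,-\mathbf e)$. By strong concavity, the gain of any program over $(k_0,0,0,\dots)$ in the first $T$ periods is at most
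$$-\mathbf e\cdot k_T-\mu\sum_{t=1}^T|k_t|^2 .$$
If the series diverges, this tends to $-\infty$. Otherwise $k_T\to0$, and the limit is negative unless $k_t=0$ for all $t\ge1$. This proves (ii). ∎

***Proof of Corollary 1:*** Apply Theorem 2 with $n=1$ to the admissible family $h_\delta=\tau_s$, where $s=\min\{3/2,\delta^{-1/3}\}$. Fixed points of $H_\delta$ correspond to fixed points of $\tau_s$ in $[-1,1]$, and the only such point is $1/(1+s)$.

The invariant set $\Phi_\delta([-1,1])$ contains $H_\delta^2(X)$. On this set, $H_\delta$ is a factor of $\tau_s$. It also has as a factor the restriction of $\tau_s$ to its image. Restricting a map to its image preserves entropy, so $H_\delta$ has entropy $\log s$. This proves (i).

Preimages of null sets under $\tau_s\circ\varphi$ are null, so (ii) follows from Theorem MSLY. Part (iii) is Theorem 2(ii). ∎

***Proof of Corollary 2:*** Let $s$ be as in the previous proof, and let $d$ be the distance from $\delta$ to $F\cup\{1\}$. Put $h_\delta(y)=d\,\tau_s(\varphi(y/d))$ if $d>0$, and $h_\delta=0$ if $d=0$. Since $|t\varphi'(t)|\le1$, this expression is Lipschitz in $(d,s)$. It is $s$-Lipschitz in $y$, so the family is admissible.

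Apply Theorem 2. If $\delta\in F$, every optimal program equals $\Phi_\delta(0)$ from period two onward. If $\delta\notin F$, then $y_t/d$ follows $\tau_s$ from period one onward, and the entropy is $\log s$ as before. ∎

***Proof of Proposition 1:*** Let $\{k_t\}$ and $\{l_t\}$ be $\delta$-optimal. Put $e_t=k_t-l_t$ and
$$(a_t,b_t)=\nabla u(k_t,k_{t+1})-\nabla u(l_t,l_{t+1}),\qquad W_t=-a_t\cdot e_t,\qquad d_t^2=|e_t|^2+|e_{t+1}|^2 .$$
Adding the first-order conditions for $k_{t+1}$ and $l_{t+1}$ on the convex set $X$ gives $(b_t+\delta a_{t+1})\cdot e_{t+1}\ge0$. Strong concavity gives $a_t\cdot e_t+b_t\cdot e_{t+1}\le-2\mu d_t^2$. Hence
$$\delta W_{t+1}\le W_t-2\mu d_t^2 .$$
Since $W_t$ is bounded, iteration shows that $W_t\ge2\mu d_t^2$. Also $W_t\le Md_t^2$, so $W_{t+1}\le\delta^{-1}(1-2\mu/M)W_t$. Thus $e_t\to0$ geometrically.

Taking $l_t=k_{t+1}$ shows that each optimal program converges. The general case shows that all limits agree. ∎

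***Proof of Theorem 3:*** Proposition 1 shows that (ii) implies (i). If (ii) fails, then $\omega$ is weaker than Lipschitz. Apply Theorem 2 with $n=N-1$, using the tent map of Corollary 1 in every coordinate. The resulting economy has non-convergent optimal programs at every $\delta\in I$. ∎

***Proof of Theorem 4:*** The functions $\alpha_1$ and $\alpha_2$ are convex. With $\alpha=\alpha_1+\alpha_2$, we have
$$(x'-f)^++2\alpha=\max\{2\alpha,\ x'-2x+2\alpha,\ x'-x+\alpha_1+3\alpha_2,\ x'+2x-6\sigma+4\alpha_1\},$$
$$(x-2e-x')^++2\alpha=\max\{2\alpha,\ x-x'+4\alpha_2\}.$$
So the function $v$ in (1) is the minimum of finitely many affine functions.

Let $Y=\{\xi:0\le x\le2\sigma\}$. On $Y$ we have $0\le e\le\sigma$ and $f\ge x-2e$. For fixed $(\sigma,c)$, the map $x\mapsto f(\xi)$ is $2$-Lipschitz and sends $[0,2\sigma]$ onto itself. It is the identity when $e=0$, and it is the full tent $\min\{2x,4\sigma-2x\}$ when $e=\sigma$. Our candidate policy is
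$$H(\xi)=(f(\xi),\sigma,Oc).$$

**Step 1: The candidate value function.** Fix $\delta$, and choose $T$ with $\delta^T\le1/10$. No positive power of $O$ fixes $(1,0)$. So there is $R\in(1,2)$ such that, whenever $|c|\le R$, the peaks (the dates $t$ with $(O^tc)_1\ge1$) are at least $T$ apart. On the convex, $H$-invariant set $Y_R=\{\xi\in Y:|c|\le R\}$ define
$$W(\xi)=\sum_t\delta^tv(H^t\xi,H^{t+1}\xi)=\sum_t\delta^t\big[x_{t+1}-x_t-24\alpha(H^t\xi)\big].$$

The partial sums are continuous and piecewise affine in $\xi$, so it suffices to bound their gradients almost everywhere. If $t$ is not a peak, the $t$-th term vanishes near $\xi$ and $x_{t+1}=x_t$. At a peak, $|\nabla x_{t+1}|\le2|\nabla x_t|+8$. So after $j$ peaks this gradient is at most $9\cdot2^j$. The $j$-th peak has discount weight at most $10^{1-j}$. Hence $W$ is Lipschitz with constant
$$\sum_{j\ge1}10^{1-j}(18\cdot2^j+72)=125 .$$
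The slope of $f-x$ in $x$ is at most $3$ in absolute value. So if $t_1$ is the first peak,
$$|\partial_xW|\le\delta^{t_1}\sum_{j\ge1}10^{1-j}\,3\cdot2^{j-1}\le4\delta^{t_1}.\tag{A.7}$$
If there is no peak, $W$ does not depend on $x$.

**Step 2: The Bellman equation.** Fix $\xi\in Y_R$. We claim that $v(\xi,\xi')+\delta W(\xi')$ is maximized over $Y_R$ only at $\xi'=H(\xi)$.

Put $m=|\sigma'-\sigma|+|c'-Oc|_1$, and replace $\xi'$ by $(\min\{x',2\sigma\},\sigma,Oc)$. This moves $x'$ by at most $2m$ and $\xi'$ by at most $3m$. It therefore raises the objective by at least $(500-26-375)m$. So we may assume $m=0$ and vary only $x'\in[0,2\sigma]$. By (A.7) there are three cases.

- For $x'>f(\xi)$, the slope of the objective is at most $1-6+4<0$.
- For $x'<x-2e$, the slope is at least $1+6-4>0$.
- The range $x-2e<x'<f(\xi)$ is empty unless $e>0$. In that case the current period is a peak, and the next peak is at least $T$ periods away. So the slope is at least $1-4\delta^T>0$.

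This proves the claim. Each orbit of $H$ in $Y_R$ is thus uniquely optimal for $v$ among bounded sequences in $Y_R$.

If $|c|<R$, the orbit is also uniquely optimal among bounded sequences in $Y$. Otherwise, mixing it with a small weight on a competitor would give, by concavity, a competitor in $Y_R$.

Now put
$$\bar v(\xi,\xi')=v(\xi,\xi')-K\big[\operatorname{dist}_1(\xi,Y)+\operatorname{dist}_1(\xi',Y)\big],$$
where distances are in the sum norm and $K$ exceeds the Lipschitz constant of $v$ in that norm. This function is polyhedral and does not depend on $\delta$. A sequence that leaves $Y$ is strictly improved by moving its terms to nearest points of $Y$. So our orbits are uniquely optimal for $\bar v$ among all bounded sequences.

**Step 3: Monotonicity.** Take the coordinates in the proof of Theorem 2 with $n=4$, and let $\xi$ be $4/\rho$ times the first four of them. Define
$$u=\bar v(\xi,\xi')+M\big(\min\{z,3z/\underline\delta\}-2z'\big).$$
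For large $M$ this is a polyhedral economy. For $t\ge1$, the variable $z_t$ enters the discounted sum only through the term
$$M\delta^{t-1}\big(\delta\min\{z_t,3z_t/\underline\delta\}-2z_t\big).$$
For $\delta\in I$ this term is uniquely maximized at $z_t=0$. Hence every orbit of $H$ in $Y$ with $|c|<R$ and $|\xi_t|\le3$, paired with $z_t=0$, is feasible and uniquely $\delta$-optimal.

**Step 4: Entropy.** Fix $R_1\in(1,R)$ and $\sigma=(R_1-1)/2$. Step 3 applies on the compact invariant set $[0,2\sigma]\times\{\sigma\}\times\{|c|=R_1\}$. The condition $c_1>1+\sigma$ defines a non-empty open arc, on which $e=\sigma$. Since the rotation is irrational, there is $S$ such that every orbit visits this arc at least twice in any $S$ consecutive periods.

Fix $c$. Over each block of $S$ periods, $x$ is transformed by a $2^S$-Lipschitz composition of onto maps, two of which are full tents. So there are four intervals with disjoint interiors, each mapped onto $[0,2\sigma]$. Each has length at least $2\sigma2^{-S}$, so the leftmost and rightmost are at least that far apart.

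Every choice of leftmost or rightmost in $j$ successive blocks is realized by some initial $x$. This gives $2^j$ separated orbits of length $jS$. The entropy is therefore at least $(\log2)/S>0$. ∎

### A.2 Auxiliary Results

The first lemma is an instance of the kneading identities of Milnor and Thurston (1988).

**Lemma A1.** *Let $s\in(1,2)$ be rational, let $\tau=\tau_s$, and let $\bar\delta s^2<1$. There is $c>0$ such that*
$$D_\delta(t):=\sum_{n\ge0}\delta^n(\tau^n)'(t)\in\Big[c,\frac1{1-\delta s}\Big]$$
*for every $\delta\in(0,\bar\delta]$ and every $t\in[-1,1]$ whose orbit avoids $0$.*

*Proof.* The upper bound is immediate. Each $\tau^n(1)$ is a polynomial in $s$ with all coefficients $\pm1$, so it is non-zero by the rational root theorem. Thus $D_\delta(1)$ is defined, and every orbit meets $0$ at most once.

The step function $(\tau^n)'$ has total variation at most $2s^n\ell_n$. By Theorem MSLY and $\bar\delta s^2<1$, the series converges in total variation. So $D_\delta$ is determined by $D_\delta(1)$ and its jumps.

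Jumps occur only at points $y\in(-1,1)$ with $\tau^n(y)=0$ for some $n=n(y)$. At such a point $\tau^{n+1}$ has a local maximum with value $1$, so the jump is $-2(\delta s)^{n+1}D_\delta(1)$. Therefore
$$D_\delta(t)=D_\delta(1)\big(1+S_\delta(t)\big),\qquad S_\delta(t)=2\sum_{y>t}(\delta s)^{n(y)+1}<\infty .$$
On the other hand, $D_\delta(0+)=1-\delta sD_\delta(1)$. Hence $D_\delta(1)=1/(1+\delta s+S_\delta(0))$, and we may take $c=1/(2+S_{\bar\delta}(0))$. ∎

**Lemma A2.** *Let $\{h_\delta\}$ be admissible, let $\omega$ be weaker than Lipschitz, and let $\varepsilon\in(0,1)$. There are numbers $r_\delta>0$ and convex functions $Q_\delta$ on $\mathbb R^n$, jointly $C^2$ in $(\delta,x)$, with the following properties. Put*
$$g_\delta(x)=r_\delta h_\delta(\varphi(x/r_\delta)),\qquad B_\delta(x,\xi)=Q_\delta(x)-Q_\delta(\xi)-\nabla Q_\delta(\xi)\cdot(x-\xi).$$
*For all $\gamma,\delta\in I$ and $|x|,|\xi|\le1$:*

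*(a) $g_\delta$, $Q_\delta$, $\partial_\delta Q_\delta$, $\partial_\delta^2Q_\delta$, $\nabla Q_\delta$ and $\partial_\delta\nabla Q_\delta$ have norm at most $\varepsilon(1-\delta)^2/8$ at $x$;*

*(b) $|\nabla Q_\delta(x)-\nabla Q_\delta(\xi)|^2\le|x-\xi|\,\omega(|x-\xi|)$;*

*(c) if $x'=g_\delta(x)$ and $\xi'=g_\gamma(\xi)$, then*
$$|x'-\xi'|^2+\gamma B_\gamma(x',\xi')\le B_\gamma(x,\xi)+\varepsilon(\delta-\gamma)^2 .$$

*Proof.* Let $\chi(t)=\int_0^t|\varphi'|$, applied to each coordinate. Then $|\chi|\le2$ in each coordinate, and $|\varphi(y)-\varphi(y')|\le|\chi(y)-\chi(y')|$. Let $\Psi$ be the function with $\Psi(0)=0$ and $\nabla\Psi=\chi$. It is convex and $C^2$, and its gradient is $1$-Lipschitz.

Choose a $C^2$ function $a_\delta$ with
$$a_\delta(1-\delta L_\delta^2)\ge2(1+L_\delta^2).\tag{A.8}$$
Let $\eta:I\to(0,1]$ be a continuous non-increasing function, chosen below. Put
$$r_\delta=\int_\delta^1(t-\delta)\eta(t)\,dt,\qquad Q_\delta(x)=a_\delta r_\delta^2\,\Psi(x/r_\delta).$$
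Then $r$, $|r'|$ and $|r''|$ are at most $\eta$. Each requirement below bounds $\eta$ by a positive function that is bounded away from zero on compact subsets of $I$. So all of them can be met at once.

(a) Write $q=r^2\Psi(y)$ with $y=x/r$. Then
$$\partial_rq=2r\Psi-x\cdot\chi,\qquad\partial_r^2q=2(\Psi-y\cdot\chi)+y\cdot\chi'y,\qquad\nabla q=r\chi,\qquad\partial_r\nabla q=\chi-\chi'y .$$
Since $\chi'$ decays exponentially, these derivatives are bounded for $|x|\le1$, while $q$ and $\nabla q$ are $O(r)$. So each quantity in (a) is at most $C(a+|a'|+|a''|)\eta$, where $C$ depends only on $n$. Thus (a) holds for small $\eta$.

(b) The left side is at most $(a_\delta d')^2$, where $d'=\min\{|x-\xi|,4\sqrt n\,r_\delta\}$. It suffices that $\omega(t)/t\ge a_\delta^2$ for $t\le4\sqrt n\,\eta(\delta)$. This holds for small $\eta$ because $\omega$ is weaker than Lipschitz.

(c) Put $\Delta=|\delta-\gamma|$. Suppose first that $\Delta\ge(1-\gamma)/2$, so that $1-\gamma\le2\Delta$ and $1-\delta\le3\Delta$. By (a),
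$$|x'-\xi'|\le\min\Big\{\frac14,\frac{13\varepsilon\Delta^2}8\Big\},\qquad B_\gamma(x',\xi')\le\varepsilon\Delta^2|x'-\xi'| .$$
So the left side of (c) is at most $\varepsilon\Delta^2$, while $B_\gamma(x,\xi)\ge0$.

Now suppose that $\Delta<(1-\gamma)/2$. With $a,r,L$ evaluated at $\gamma$, put
$$w=r|\chi(x/r)-\chi(\xi/r)|,\qquad E=|g_\delta(x)-g_\gamma(x)|,\qquad A=1+a\gamma/2 .$$
Then $|x'-\xi'|\le Lw+E$. Since $\Psi$ is convex with a $1$-Lipschitz gradient,
$$B_\gamma(x,\xi)\ge\tfrac a2w^2,\qquad B_\gamma(x',\xi')\le\tfrac a2|x'-\xi'|^2 .$$
By (A.8), $AL^2\le a/2-1$. So the left side of (c) exceeds $B_\gamma(x,\xi)$ by at most
$$A(Lw+E)^2-\tfrac a2w^2\le-w^2+2ALwE+AE^2\le(A^2L^2+A)E^2 .$$

It therefore suffices to have $(A^2L^2+A)\,|\partial_tg_t(x)|^2\le\varepsilon$ for almost every $t\in I$ with $|t-\gamma|\le(1-\gamma)/2$. Since $|y\varphi'(y)|\le1$ for real $y$, we have $|\partial_tg_t(x)|\le C_t\,\eta(t)$, where $C_t$ is locally bounded and independent of $x$ and $\eta$. As $t$ ranges over a compact subset of $I$, so do the relevant values of $\gamma$. Hence this requirement also holds for small $\eta$. ∎

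The last lemma adapts the convex-envelope method of Azagra, Le Gruyer and Mudarra (2018). Deck and Mudarra (2025) use a related envelope to control gradients.

**Lemma A3.** *Let $(\zeta_i,f_i,p_i)$ be a bounded family of points, values and vectors. Suppose that for all $i,j$, with $d=|\zeta_i-\zeta_j|$,*
$$f_j\le f_i+p_i\cdot(\zeta_j-\zeta_i)-2\mu d^2,\qquad|p_i-p_j|^2\le Md\,\omega(d).$$
*Then there is a function $u$ of class $C^{1,\omega}$, with $u+\mu|\cdot|^2$ concave, such that $u(\zeta_i)=f_i$ and $\nabla u(\zeta_i)=p_i$. Moreover, $\nabla u(\zeta)+2\mu\zeta$ always lies in the closed convex hull $P$ of the vectors $p_i+2\mu\zeta_i$.*

*Proof.* Let $T_i$ be the affine function with value $f_i+\mu|\zeta_i|^2$ at $\zeta_i$ and gradient $p_i+2\mu\zeta_i$. After enlarging $M$, for every $\zeta$ and $t=|\zeta-\zeta_j|$ we have
$$T_j(\zeta)-T_i(\zeta)\le-\mu d^2+t\sqrt{Md\,\omega(d)} .$$
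If $d\le t$, the right side is at most $\sqrt M\,t\omega(t)$. If $d>t>0$, then $\omega(d)/d\le\omega(t)/t$, so it is at most
$$-\mu d^2+d\sqrt{Mt\omega(t)}\le\frac{Mt\omega(t)}{4\mu}.$$
Put $\psi(\zeta)=\int_0^{|\zeta|}\omega$, so that $\psi(\zeta)\ge|\zeta|\omega(|\zeta|)/2$. For a suitable $K$ it follows that
$$m_j:=T_j-K\psi(\cdot-\zeta_j)\le T_i\qquad\text{for all }i,j .$$

By concavity of $\omega$, the gradient $\nabla\psi(\zeta)=\omega(|\zeta|)\zeta/|\zeta|$ has modulus of continuity $3\omega$. So each $m_j$ satisfies
$$m_j(\zeta+h)+m_j(\zeta-h)-2m_j(\zeta)\ge-6K|h|\,\omega(|h|).\tag{A.9}$$
Let $\sigma(h)=\max_{p\in P}p\cdot h$, and define
$$F(\zeta)=\sup\Big\{\sum_\ell\lambda_\ell\,m_{j_\ell}(\zeta+h_\ell)-\sigma\Big(\sum_\ell\lambda_\ell h_\ell\Big)\Big\}.$$
The supremum is over all finite families of convex weights $\lambda_\ell$, indices $j_\ell$ and vectors $h_\ell$.

Since $m_j\le T_i$ and $\nabla T_i\in P$, we have $m_i\le F\le T_i$. Writing the supremum in terms of the points $\zeta+h_\ell$, and using sublinearity of $\sigma$, shows that $F$ is concave and that $F(\zeta+h)-F(\zeta)\le\sigma(h)$. Inequality (A.9) survives translations, convex combinations and suprema, so $F$ satisfies it too.

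For a supergradient $p$ of $F$ at $\zeta$, we conclude that
$$-6K|h|\,\omega(|h|)\le F(\zeta+h)-F(\zeta)-p\cdot h\le0 .$$
So $F$ is differentiable, with $\nabla F\in P$. Now let $|\zeta'-\zeta|=|h|=t$. Bound $F(\zeta'+h)$ from below by this inequality at $\zeta$, and from above by concavity at $\zeta'$ and then at $\zeta$. This gives
$$(\nabla F(\zeta)-\nabla F(\zeta'))\cdot h\le24Kt\,\omega(t).$$
Hence $F$ is of class $C^{1,\omega}$.

Finally, $m_i$ and $T_i$ agree to first order at $\zeta_i$, so $F$ agrees with them there. The function $u=F-\mu|\cdot|^2$ has all the stated properties. ∎
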